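\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\tW}{\tilde W}
\newcommand{\tH}{\tilde H}

\begin{document}

\title{Constant approximation guarantee for Asymmetric Steiner Multicycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
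We give a constant-factor approximation algorithm for \textsc{Asymmetric Steiner Multicycle},
for which the best known ratio was $O(\log n)$.
More generally, we obtain a constant ratio, relative to the natural LP, for covering a family of cuts by an Eulerian
subgraph of a digraph, provided that the family is uncrossable and has the disjointness property.
If one of these two conditions is dropped, the problem contains \textsc{Set Cover}.
\end{abstract}

\section{Introduction}

\textsc{Asymmetric Steiner Multicycle} generalizes the \textsc{Asymmetric Traveling Salesman Problem} (ATSP)
in the way that Steiner forests generalize spanning trees.
An instance consists of a strongly connected digraph $G=(V,E)$, costs $c:E\to\mathbb{R}_{\ge 0}$, and disjoint groups of vertices.
The task is to find closed walks of minimum total cost such that each group lies entirely on one of them.
If $G$ is complete and $c$ obeys the triangle inequality, the walks can be merged and shortcut to vertex-disjoint circuits.

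For ATSP, the case of the single group $V$, a constant ratio was first achieved by \citet{STV20}.
It was lowered by \citet{TV22,TV25} and \citet{Vyg26}, and most recently to about $12.27$ by \citet{HY26}.
\citet{CT26} obtained the ratio $12+2\sqrt2+\epsilon$ for the multi-depot version, in which every vertex must share a closed walk with some depot.
For \textsc{Asymmetric Steiner Multicycle}, \citet{FLM23} gave an $O(\log n)$-approximation algorithm, where $n=|V|$.
To our knowledge, it has been open whether a constant ratio is possible.
We show that it is, for a class of problems that includes all of the above.

A multi-edge set is \emph{Eulerian} if in-degree equals out-degree at every vertex; it need not be connected.
It \emph{covers} a family $\Fs$ of vertex sets if it contains an edge of $\delta(U)$ for every $U\in\Fs$.
We call $\Fs$ \emph{admissible} if $\emptyset,V\notin\Fs$ and
\begin{itemize}
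\item[(D)] whenever $A\cap B=\emptyset$ and $A\cup B\in\Fs$, we have $A\in\Fs$ or $B\in\Fs$ (\emph{disjointness property});
\item[(U)] whenever $A,B\in\Fs$, we have $A\cap B,\,A\cup B\in\Fs$ or $A\setminus B,\,B\setminus A\in\Fs$ (\emph{uncrossability}).
\end{itemize}
Two well-known classes of admissible families are the \emph{proper} families of \citet{GW95}, which satisfy (D) and are closed under complements,
and the \emph{downward monotone} families, which are closed under taking nonempty subsets.
\textsc{Asymmetric Steiner Multicycle} corresponds to the proper family of all sets that split some group.
The natural relaxation is
\begin{equation}\label{eq:lp}
\begin{array}{@{}lrcll}
\multicolumn{2}{@{}l}{\min\ \sum_{e\in E} c(e)x_e} &&&\\[1mm]
\mbox{subject to} & x(\delta(U)) &\ge& 2 & (U\in\Fs)\\
& x(\delta^+(v)) &=& x(\delta^-(v)) & (v\in V)\\
& x_e &\ge& 0 & (e\in E).
\end{array}
\end{equation}

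We assume that we can test membership in $\Fs$ and, for nonnegative weights on the pairs of vertices,
find a member of $\Fs$ whose cut has minimum weight, both in polynomial time.
The second task reduces to the first for proper families (\citet{GGW98}) and for downward monotone families (\citet{GS13}).
Our result is:

\begin{theorem}\label{thm:main}
Given a strongly connected digraph $G=(V,E)$, costs $c:E\to\mathbb{R}_{\ge0}$, and an admissible family $\Fs$,
one can find in deterministic polynomial time an Eulerian multi-edge set that covers $\Fs$ and costs at most $110\cdot\LP$,
where $\LP$ is the value of \eqref{eq:lp}.
If all edges have cost $1$ and $\Fs$ contains all singletons, the bound improves to $8\cdot\LP$.
\end{theorem}

The difficulty is that cuts outside $\Fs$ can have arbitrarily small LP value.
For this reason, neither the ATSP algorithms nor the strong thin tree theorem of \citet{OAI26} apply directly.
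We start from the algorithm of \citet{Sve15}, which repeatedly computes a subtour cover and uses it to merge components.
In our setting, a circuit that leaves a component may reach only components that need no further connection.
This can happen many times, and the same component would have to pay each time.

We overcome this with the key idea of \citet{Vyg26}.
He splits the subtour cover into circuits and shows that each of them either yields a better initialization
or can be charged to its intersection with a \emph{single} component of the initialization.
We observe that, with this charging, degree bounds are unnecessary in those parts of the graph that have already been processed.
So we can contract such a part, with all its satisfied components, and force the next subtour cover to leave it.
A second ingredient is a new way to build backbones, because a backbone must now visit the sets of the dual solution in special vertices.

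Our constant is much larger than those known for ATSP and its multi-depot version, and we expect that it can be reduced considerably.

\section{Adapting Laminar Instances and Svensson's Algorithm}

Here we collect the tools. Those in Sections~\ref{sec:laminar}--\ref{sec:cover} are adapted from
\citet{Sve15}, \citet{STV20}, \citet{TV22,TV25}, and \citet{Vyg26}.
Since our assumptions are weaker, we include proofs.
Digraphs may have parallel edges but no loops. Paths and circuits do not repeat vertices.
Circulations are nonnegative; note that $x(\delta^-(U))=\frac12x(\delta(U))$ for a circulation $x$.
We identify a connected component with its vertex set.

\subsection{Admissible Families}

\begin{lemma}\label{lem:components}
Let $\Fs$ be admissible.
\begin{itemize}
\item[(a)] A multi-edge set $H$ covers $\Fs$ if and only if no connected component of $(V,H)$ belongs to $\Fs$.
\item[(b)] Let $Z\in\Fs$ and $Y_1,\ldots,Y_m\notin\Fs$ be pairwise disjoint sets whose union is not in $\Fs$.
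Then $Z\cup Y_j\notin\Fs$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $U$ with $H\cap\delta(U)=\emptyset$ are the unions of components, so (a) follows from (D).
For (b), let $j$ be minimal with $Z\cup Y_1\cup\dots\cup Y_j\notin\Fs$.
Let $A:=Z\cup Y_1\cup\dots\cup Y_{j-1}\in\Fs$ and $B:=Z\cup Y_j$.
Neither $A\cup B$ nor $B\setminus A=Y_j$ is in $\Fs$. Hence $B\notin\Fs$ by (U).
\end{proof}

\paragraph{Contraction.}
Let $v\in L\in\Fs$. To \emph{contract $L$ onto $v$}, we pass to the vertex set $V/L:=(V\setminus L)\cup\{v\}$ and the family
\[
\Fs/L \ := \ \bigl\{U\cap(V/L) \ :\ U\in\Fs,\ L\subseteq U \text{ or } L\cap U=\emptyset\bigr\}.
\]
This family is admissible. It also inherits our two algorithmic assumptions:
to find a minimum cut, give all pairs inside $L$ a huge weight.

\begin{lemma}\label{lem:glue}
Let $H_1$ be a multi-set of edges inside $L$ that covers $\{U\in\Fs:U\subseteq L\setminus\{v\}\}$,
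and let $H_2$ be a multi-set of edges inside $V/L$ that covers $\Fs/L$. Then $H_1$ and $H_2$ together cover $\Fs$.
\end{lemma}

\begin{proof}
Let $U\in\Fs$ with $H_1\cap\delta(U)=\emptyset$. Then $H_1$ covers neither $U\cap L$ nor $L\setminus U$.
So if one of these two sets is in $\Fs$, it contains $v$.
By (U), we have $U\cup L\in\Fs$ and $v\in U$, or $U\setminus L\in\Fs$ and $v\notin U$.
In both cases $U\cap(V/L)\in\Fs/L$, and hence $H_2\cap\delta(U)\ne\emptyset$.
\end{proof}

\subsection{Strongly Laminar Solutions}\label{sec:laminar}

For a circulation $x$, let $G_x$ be the digraph on $V$ formed by the edges with $x_e>0$.

\begin{lemma}\label{lem:laminar}
We can compute in polynomial time an optimum solution $x$ to \eqref{eq:lp}, a laminar family $\Ls\subseteq\Fs$, and weights $w_L>0$ $(L\in\Ls)$
such that $x(\delta^-(L))=1$ and $G_x[L]$ is strongly connected for all $L\in\Ls$, and
\begin{equation}\label{eq:laminarcost}
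c(x') \ = \ \sum_{L\in\Ls} w_L\cdot x'(\delta^-(L)) \qquad\text{for every circulation $x'$ in $G_x$.}
\end{equation}
\end{lemma}

\begin{proof}
The dual LP maximizes $\sum_{U\in\Fs}2y_U$ subject to $y\ge0$ and $a_v-a_u+\sum_{U:e\in\delta(U)}y_U\le c(e)$ for all $e=(u,v)\in E$.
We take an optimum dual solution that minimizes $\sum_U y_U\,|U|\,|V\setminus U|$.
To find one, replace the right-hand sides $2$ in \eqref{eq:lp} by $2-\epsilon\,|U|\,|V\setminus U|$,
for a sufficiently small $\epsilon>0$ of polynomial encoding length.
These constraints can be separated by adding $\epsilon$ to the weight of every pair of vertices.
So the ellipsoid method yields an optimum dual solution of the perturbed LP with support of polynomial size
(Section~6.5 of \citet{GLS88}). It also yields an optimum solution $x$ to \eqref{eq:lp}.

There are no sets $A,B$ in the support of $y$ for which $A\cap B$, $A\setminus B$, $B\setminus A$, and $V\setminus(A\cup B)$ are all nonempty.
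Otherwise we could shift some weight from $A,B$ to the pair given by (U), which keeps the solution optimum and decreases the secondary objective.
If $A\cup B=V$ and $A\cap B\neq\emptyset$, then the complements of $A$ and $B$ are in $\Fs$ by (U), and we move $y_A$ and $y_B$ to them.
This preserves the previous property and decreases the total size of the sets in the support.
We end with a laminar support $\Ls$. With $w_L:=2y_L$, complementary slackness gives $x(\delta^-(L))=1$ and \eqref{eq:laminarcost}.

Now let $L\in\Ls$ be minimal such that $G_x[L]$ is not strongly connected.
By (D), some strongly connected component $K$ of $G_x[L]$ is in $\Fs$.
A circuit in $G_x$ that leaves $K$ must leave $L$ before it returns to $K$.
Hence $x'(\delta^-(K))\le x'(\delta^-(L))$ for every circulation $x'$ in $G_x$.
Equality holds for $x$, because $K\in\Fs$.
It then holds for every $x'$, because $x-\lambda x'$ is a circulation for small $\lambda>0$.
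So we may move the weight of $L$ to $K$. The family remains laminar by the minimality of $L$. We repeat this at most $|\Ls|$ times.
\end{proof}

\paragraph{Values.}
For $W\in\Ls\cup\{V\}$ we write
\[
c_W(e) \ := \sum_{L\in\Ls:\ L\subseteq W,\ e\in\delta^-(L)} w_L
\qquad\text{and}\qquad
\val(W) \ := \ c_W(x) \ = \sum_{L\in\Ls:\ L\subseteq W} w_L .
\]
By \eqref{eq:laminarcost}, $\val(V)=\LP$, and a closed walk in $G_x[W]$ has the same cost with respect to $c$ and $c_W$.

\paragraph{Nice paths.}
A \emph{visit} of a walk to a set $L$ is a maximal subwalk inside $L$.
For $a,b\in W\in\Ls$, there is an $a$-$b$-path $P$ in $G_x[W]$ with at most one visit to each set in $\Ls$ (\citet{TV22}).
Indeed, start with any path, scan the sets $L\subseteq W$ by non-increasing size,
and replace the part between the first and the last vertex in $L$ by a path in $G_x[L]$.
Such a path is called \emph{nice}. It enters no set that contains $a$, so
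\begin{equation}\label{eq:nice}
c_W(P) \ \le \ c_W(e)+c_W(P) \ \le \ \val(W) \qquad\text{for every edge $e$ with head $a$.}
\end{equation}

\subsection{Vertebrate Instances}

\paragraph{Anchor.}
Given a circulation $x$, we call $v\in L$ an \emph{anchor} of $L$ if $x(\delta^-(S))\ge1$ for all $S$ with $v\in S\subseteq L$.
In ATSP, every vertex of a proper subset $L$ of $V$ is an anchor of $L$.

\paragraph{Vertebrate instance.}
This is our analogue of the vertebrate pairs of \citet{STV20}. It consists of
\begin{itemize}
\item a digraph $G=(V,E)$, a circulation $x$ in $G$, and a possibly empty set $R\subseteq V$ of \emph{backbone vertices};
\item an admissible family $\Fs$ of subsets of $V\setminus R$, given by a membership test, with $x(\delta^-(U))\ge1$ for all $U\in\Fs$;
\item a laminar family $\Ts$ such that every $L\in\Ts$ has $x(\delta^-(L))=1$ and an anchor in $R$;
\item weights $\omega:V\to\mathbb{R}_{\ge0}$ such that $x(\delta^-(v))\le1$ whenever $\omega(v)>0$;
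\item costs $c:E\to\mathbb{R}_{\ge0}$ such that $c(e)=\omega(v)$ for every local edge $e=(u,v)$.
\end{itemize}
Here an edge is \emph{local} if it belongs to no cut $\delta(L)$ with $L\in\Ts$.
Let $G_0$ consist of the vertices in $V\setminus R$ and the local edges between them.

\paragraph{Main technical result.}
In Section~\ref{sec:regions} we will prove:

\begin{theorem}\label{thm:vertebrate}
For every vertebrate instance, we can compute in polynomial time an Eulerian multi-edge set $H$ that covers $\Fs$ and satisfies
$c(H)\le\frac83\,c(x)+8\,\omega(V\setminus R)$.
\end{theorem}

In Section~\ref{sec:general} we deduce Theorem~\ref{thm:main}. Until then, we consider a vertebrate instance with $n$ vertices.

\subsection{Initializations}

\paragraph{Budgets and slack.}
Let $\mu:=\frac{1}{3n}\,\omega(V\setminus R)$ if this is positive, and $\mu:=1$ otherwise.
A vertex $v\in V\setminus R$ has the budget $\ell(v):=5\,\omega(v)+\mu$.
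For a connected Eulerian multi-subgraph $D$ of $G_0$, let $\slack(D):=\ell(V(D))-c(D)$.

\paragraph{Initialization and index.}
An \emph{initialization} consists of connected Eulerian multi-subgraphs $(\tW_1,\tH_1),\ldots,(\tW_k,\tH_k)$ of $G_0$, called \emph{clusters},
whose vertex sets partition $V\setminus R$ and whose slacks $s_1,\ldots,s_k$ are nonnegative.
We number the clusters so that $s_1\ge\dots\ge s_k$. In the \emph{trivial} initialization, all clusters are single vertices.
The \emph{index} $\ind(D)$ of a subgraph $D$ of $G_0$ is the least $i$ with $V(D)\cap\tW_i\neq\emptyset$.

\paragraph{Potential.}
The potential of an initialization is $\Phi:=\sum_{i=1}^k s_i^{10}$.
Another initialization is \emph{significantly better} if its potential is larger by at least $(\mu/10)^{10}$.
As $0\le\Phi\le\ell(V\setminus R)^{10}\le(16n\mu)^{10}$, we can pass to a significantly better initialization only $O(n^{10})$ times.
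The following is a version of the initialization lemma of \citet{Vyg26}; its proof is in Section~\ref{sec:proofinit}.

\begin{lemma}\label{lem:init}
Let $D$ be a connected Eulerian multi-subgraph of $G_0$ with index $i$, and let $N:=V(D)\setminus\tW_i$. If $N\neq\emptyset$ and
$\slack(D)\ge s_i+\frac15\,\ell(N)$, then we can find a significantly better initialization in polynomial time.
\end{lemma}

\subsection{Subtour Covers After Contraction}\label{sec:cover}

A closed walk \emph{crosses} a set $K$ if it contains an edge of $\delta(K)$, and it is \emph{rooted} if it contains a vertex of $R$.
The next lemma uses the witness flows and the split graph of \citet{STV20}, with an acyclic witness as in \citet{TV22}.
That $R$ need not be connected for this purpose was also noted by \citet{HY26}.
The lemma bounds neither the total degrees nor the cost inside the sets of $\Ks$.

\begin{lemma}\label{lem:cover}
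Let $\Ks$ be a family of disjoint subsets of $V\setminus R$ such that $G_0[K]$ is strongly connected for all $K\in\Ks$.
We can compute in polynomial time a collection $\Cs$ of closed walks in $G$ such that:
\begin{itemize}
\item[(a)] Each rooted walk in $\Cs$ enters every vertex at most twice. The other walks in $\Cs$ are circuits in $G_0$; we call them \emph{local circuits}.
\item[(b)] No walk in $\Cs$ lies inside a set of $\Ks$, and every set in $\Ks\cap\Fs$ is crossed by a walk in $\Cs$.
\item[(c)] A vertex $v$ that belongs to no set of $\Ks$ lies on at most $\lceil 2x(\delta^-(v))\rceil$ local circuits.
\item[(d)] Without the edges inside the sets of $\Ks$, the walks in $\Cs$ cost at most $2c(x)$ in total.
\end{itemize}
\end{lemma}

\begin{proof}
Each $K\in\Ks$ is connected by local edges, so it is contained in or disjoint from each set in $\Ts$.
We contract every $K\in\Ks$, delete the loops, and keep our notation.
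Let $L_1,\ldots,L_m=V$ be the sets in $\Ts\cup\{V\}$, ordered by non-decreasing size, and let $r(v):=\min\{i:v\in L_i\}$.
An edge $(u,v)$ is local if and only if $r(u)=r(v)$. Call it \emph{inward} if $r(u)>r(v)$ and \emph{outward} if $r(u)<r(v)$.
A closed walk contains an inward edge if and only if it contains an outward edge.

We claim that there is a vector $f$ with $0\le f\le x$ that equals $x$ on inward edges and $0$ on outward edges, and satisfies
$f(\delta^+(v))\ge f(\delta^-(v))$ for all $v\notin R$.
Only the values on local edges are free, so this is a separate flow problem for each value of $r$.
By Hoffman's circulation theorem, it suffices to show the following for all $i$ and all $U\subseteq\{v\notin R:r(v)=i\}$:
the $x$-value of the inward edges entering $U$ is at most the $x$-value of the non-outward edges leaving $U$.
Write $x(A,B)$ for the $x$-value of the edges from $A$ to $B$.
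The first quantity is at most $x(V\setminus L_i,U)$, which is zero for $i=m$. The second is at least $x(U,L_i\setminus U)$.
For $i<m$, the set $L_i\setminus U$ contains an anchor of $L_i$, and thus
\[
1 \ \le \ x(\delta^-(L_i\setminus U)) \ = \ 1-x(V\setminus L_i,U)+x(U,L_i\setminus U).
\]
This proves the claim. A circuit in the support of $f$ has only local edges, so we can reduce $f$ along it.
Hence we may assume that the support of $f$ is acyclic.

Take two copies $v^0,v^1$ of each vertex. For each edge $e=(u,v)$, send flow $f_e$ on an edge $(u^0,v^0)$ and flow $x_e-f_e$ on an edge $(u^1,v^1)$,
both of cost $c(e)$. Restore flow conservation by a single edge of cost zero between $v^0$ and $v^1$.
This edge can point from $v^0$ to $v^1$ only if $v\in R$. Delete all edges without flow.
We obtain a circulation $\bar x$ of cost $c(x)$.
By the integrality of network flows, we can find an integral circulation in this graph that costs at most $2c(x)$
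and in which the flow through each vertex is that of $2\bar x$, rounded up or down.
Decompose it into polynomially many distinct circuits and keep one copy of each.
Project them to the contracted graph, and replace each passage through a set $K\in\Ks$ by a path in $G_0[K]$.
This defines $\Cs$.

Property (d) and the statement about rooted walks are immediate.
A circuit that avoids the copies of $R$ can never move from level $0$ to level $1$, so it stays on one level.
As level $0$ is acyclic, it lies on level $1$. There it meets no inward edge, so all its edges are local. This proves (a).
It also proves (c), because the $\bar x$-flow through $v^1$ is at most $x(\delta^-(v))$ for $v\notin R$.
Every circuit projects to a walk with at least one edge of the contracted graph.
Finally, if $K\in\Ks\cap\Fs$, then the $\bar x$-flow through one of the two copies of $K$ is at least $\frac12$,
so some circuit contains this copy. This proves (b).
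\end{proof}

\section{Charging Circuits in Nested Regions}\label{sec:regions}

We first explain the idea for $R=\emptyset$ and a proper family.
The order of the clusters defines a laminar family of strongly connected \emph{regions}, one for each cluster.
A circuit that crosses the region of $\tW_j$ must meet a cluster of smaller index.
So if $\tW_j$ buys one round trip to such a circuit, it gets connected to an earlier cluster, and its slack will pay for this.
If the subtour cover does not cross a region but crosses its subregions, we can therefore connect everything in this region that needs a connection.
Afterwards we contract the whole region, although it may consist of many components.
Later circuits may run through it very often. This is harmless, because Vygen's test allows us to charge
each of them to the first cluster that it meets, and this cluster lies outside the region.

\subsection{Regions and Links}

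\paragraph{Regions.}
Fix an initialization. The \emph{region} $K_i$ is the strongly connected component of $G_0-(\tW_1\cup\dots\cup\tW_{i-1})$ that contains $\tW_i$.
Since clusters are strongly connected, $K_i$ is a union of sets $\tW_j$ with $j\ge i$.
For $j>i$, the region $K_j$ is disjoint from $K_i$ or contained in $K_i\setminus\tW_i$.
For every closed walk $C$ in $G_0$ we have
\begin{equation}\label{eq:regions}
V(C)\subseteq K_{\ind(C)}, \qquad\text{and}\qquad \ind(C)<j \ \text{ if $C$ crosses $K_j$.}
\end{equation}
Both statements hold because a closed walk of index at least $j$ stays in one strongly connected component of $G_0-(\tW_1\cup\dots\cup\tW_{j-1})$.

\paragraph{Links.}
For each $i$ and each $u\in K_i\setminus\tW_i$, we fix a closed walk $D_{i,u}$ in $G_0[K_i]$ that consists of a path from a vertex of $\tW_i$ to $u$ and a path back.
We call it a \emph{link} of cluster $i$. For $u\in\tW_i$, the link $D_{i,u}$ is empty.

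\paragraph{Runs.}
A \emph{run} of our algorithm works with a fixed initialization; the first run uses the trivial one.
It starts with the multi-set $H$ formed by $\tH_1,\ldots,\tH_k$.
During the run, regions are declared \emph{finished}, always together with all regions inside them. At the start, none is finished.
We denote by $\Ks$ the current family of maximal finished regions.
A region is \emph{pending} if it is unfinished or belongs to $\Ks\cap\Fs$.
Note that if $K_i$ is unfinished, then $\tW_i$ meets no set of $\Ks$.
Each iteration has three steps:
\begin{enumerate}
\item Compute a collection $\Cs$ for $\Ks$ by Lemma~\ref{lem:cover}.
\item Test whether we can restart with a larger set $R$ or a significantly better initialization.
\item Extend $H$, and either finish another region or return $H$.
\end{enumerate}

\subsection{Step 2: Checking Walks, Circuits, and Links}

We perform three tests. The second one is the circuit test of \citet{Vyg26}.
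\begin{itemize}
\item Is there a rooted walk $C\in\Cs$ with $c(C)<8\,\omega(V(C)\setminus R)$?
If so, $C$ covers all members of $\Fs$ that meet $V(C)$, because these avoid $R$.
We delete these members from $\Fs$ and add $V(C)$ to $R$.
We solve the resulting vertebrate instance from scratch and return its solution together with $C$.
\item Is there a local circuit $C\in\Cs$ with $c(C)<4\,\omega(N)$, where $i:=\ind(C)$ and $N:=V(C)\setminus\tW_i$?
If so, then $N\ne\emptyset$, and the graph $D$ obtained by adding $C$ to the cluster $(\tW_i,\tH_i)$ has
\[
\slack(D) \ = \ s_i+\ell(N)-c(C) \ \ge \ s_i+\tfrac15\,\ell(N).
\]
We start a new run with the initialization given by Lemma~\ref{lem:init}.
\item Is there a link $D=D_{i,u}$ with $c(D)>s_i$?
If so, then $u\notin\tW_i$ and $\ind(D)=i$. Since $D$ consists of two paths, $c(D)\le2\,\omega(V(D))$. Hence
\[
\slack(D) \ \ge \ \tfrac15\,\ell(V(D))+4\,\omega(V(D))-c(D) \ \ge \ \tfrac15\,\ell(V(D))+c(D) \ > \ s_i+\tfrac15\,\ell(V(D)).
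\]
Again we start a new run, using Lemma~\ref{lem:init}.
\end{itemize}

\begin{lemma}\label{lem:tests}
If all three answers are negative, then:
\begin{itemize}
\item[(a)] The rooted walks in $\Cs$ cost at most $\frac83\,c(x)$ in total.
\item[(b)] If $K_i$ is unfinished, the local circuits of index $i$ cost at most $\frac83\,\omega(\tW_i)$ in total.
If $K_i$ is finished, there are no such circuits.
\item[(c)] Every link of cluster $i$ costs at most $s_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C\in\Cs$ be rooted. Its edges inside the sets of $\Ks$ are local and have their heads outside $R$.
By Lemma~\ref{lem:cover}(a), they cost at most $2\,\omega(V(C)\setminus R)\le\frac14c(C)$.
So $c(C)$ is at most $\frac43$ times the cost of its other edges, and (a) follows from Lemma~\ref{lem:cover}(d).

Let $C\in\Cs$ be a local circuit of index $i$. It lies in $K_i$ by \eqref{eq:regions}, so $K_i$ is unfinished by Lemma~\ref{lem:cover}(b).
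We have $c(C)=\omega(V(C))$ and $\omega(V(C)\setminus\tW_i)\le\frac14c(C)$, and thus
\begin{equation}\label{eq:charge}
c(C) \ \le \ \tfrac43\,\omega\bigl(V(C)\cap\tW_i\bigr).
\end{equation}
By Lemma~\ref{lem:cover}(c), each $v\in\tW_i$ with $\omega(v)>0$ lies on at most two local circuits.
Summing \eqref{eq:charge} gives (b). Statement (c) is the third test.
\end{proof}

\subsection{Step 3: Finishing a Region}

A region is \emph{crossed} if some walk in $\Cs$ crosses it. We proceed as follows.
\begin{itemize}
\item[(i)] If all unfinished regions are crossed, this is the \emph{last iteration}; let $K:=V$, and let $\Ps$ be the family of all pending regions.
Otherwise, let $K:=K_i$ be minimal among the unfinished regions that are not crossed,
and let $\Ps$ be the family of pending regions properly contained in $K_i$.
\item[(ii)] Add to $H$ all walks $C\in\Cs$ with $V(C)\subseteq K$.
\item[(iii)] For each $K_j\in\Ps$, choose a walk $C\in\Cs$ that crosses $K_j$ and a vertex $u\in V(C)\cap K_j$, and add $D_{j,u}$ to $H$.
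In the last iteration, now return $H$.
\item[(iv)] Let $Z$ be the component of $(V,H)$ that contains $\tW_i$. If $Z\in\Fs$ and $K_i\notin\Fs$,
choose a component $Y\subseteq K_i$ with $Z\cup Y\notin\Fs$ and a vertex $u\in Y$, and add $D_{i,u}$ to $H$.
\item[(v)] Declare $K_i$ and all regions inside it finished.
\end{itemize}

\begin{lemma}\label{lem:correct}
The choices in (iii) and (iv) are possible. If a run returns $H$, then $H$ is Eulerian and covers $\Fs$.
\end{lemma}

\begin{proof}
The set $H$ is Eulerian because we add only closed walks. We show that the following holds at the start of each iteration:
\begin{itemize}
\item[(I1)] Every edge of $H$ belongs to a cluster or lies inside a set of $\Ks$.
\item[(I2)] If a component $Y\in\Fs$ of $(V,H)$ lies in a region $K_j\in\Ks$, then $K_j\in\Fs$ and $\tW_j\subseteq Y$.
\end{itemize}
This is clear in the first iteration. By (I1), no edge of $H$ enters or leaves $K$, and every component
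either lies in a set of $\Ks$ or equals some $\tW_j$ with $K_j$ unfinished.
Together with (I2), this shows that, before (ii),
\begin{equation}\label{eq:pending}
\text{every component that belongs to $\Fs$ contains some $\tW_j$ with $K_j$ pending.}
\end{equation}

Every $K_j\in\Ps$ is crossed. If $K_j$ is unfinished, this follows from the choice in (i), and otherwise from Lemma~\ref{lem:cover}(b).
A walk that crosses $K_j$ meets $K$ and does not cross $K$, so it is added in (ii).

Let $X:=R$ in the last iteration, and $X:=\tW_i$ otherwise.
Consider a walk $C$ added in (ii) that does not meet $X$. It is a local circuit, because rooted walks are added only in the last iteration.
Let $h:=\ind(C)$. Then $K_h$ is unfinished by Lemma~\ref{lem:tests}(b).
Unless this is the last iteration, $\tW_h$ meets $K_i$ and $h\neq i$, so $K_h\subsetneq K_i$. In either case $K_h\in\Ps$.
If $C$ is the walk chosen for $K_j$ in (iii), then $h<j$ by \eqref{eq:regions}.
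By induction on $j$, each $\tW_j$ with $K_j\in\Ps$ is thus connected to $X$ after (iii), and so are all new edges.

Consequently, a component inside $K$ that avoids $X$ after (iii) was a component before (ii), and it contains no $\tW_j$ with $K_j$ pending.
By \eqref{eq:pending}, it is not in $\Fs$.
In the last iteration, the remaining components meet $R$ and are not in $\Fs$ either, so $H$ covers $\Fs$ by Lemma~\ref{lem:components}(a).

In any other iteration, $K_i$ is partitioned into $Z$ and components that are not in $\Fs$.
If $Z\in\Fs$ and $K_i\notin\Fs$, Lemma~\ref{lem:components}(b) provides the component $Y$ in (iv).
After adding the link, the component of $\tW_i$ is a disjoint union of $Z\cup Y$ and other sets outside $\Fs$, so it is not in $\Fs$ by (D).
Hence (I2) holds for $K_i$ in all cases. All new edges lie inside $K_i$, so (I1) and (I2) hold after (v).
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:vertebrate}.}
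A run has at most $n+1$ iterations. The set $R$ grows at most $n$ times, and for each set $R$ there are $O(n^{10})$ runs.
Each new initialization has at most $2n$ more edges than the previous one (see Section~\ref{sec:proofinit}).
So the running time is polynomial.

We prove the cost bound by induction on $|V\setminus R|$.
If the first test succeeds, we pay less than $8\,\omega(V(C)\setminus R)$ for $C$, and the bound for the new instance is smaller by this amount.
Otherwise some run returns a set $H$, which covers $\Fs$ by Lemma~\ref{lem:correct}. It has three kinds of edges.
\begin{itemize}
\item Rooted walks are added only in the last iteration. They cost at most $\frac83c(x)$ by Lemma~\ref{lem:tests}(a).
\item Local circuits of index $h$ are added in at most one iteration, because afterwards $K_h$ is finished or the run is over.
By Lemma~\ref{lem:tests}(b), they cost at most $\frac83\,\omega(V\setminus R)$ in total.
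\item The remaining edges belong to clusters and links. A link of cluster $j$ is added only while $K_j$ is pending.
After that iteration, the run is over, or $K_j$ is finished and not maximal, or $K_j$ is finished and not in $\Fs$.
So $K_j$ is never pending again, and each cluster contributes at most one link.
By Lemma~\ref{lem:tests}(c), these edges cost at most $\sum_j\bigl(c(\tH_j)+s_j\bigr)=\ell(V\setminus R)$.
If $\omega(V\setminus R)>0$, this is at most $\frac{16}{3}\,\omega(V\setminus R)$. Otherwise all edges of $G_0$ have cost zero.
\end{itemize}
The sum is at most $\frac83c(x)+8\,\omega(V\setminus R)$. \hfill$\Box$

\subsection{A Better Initialization: Proof of Lemma~\ref{lem:init}}\label{sec:proofinit}

The argument follows \citet{TV25} and \citet{Vyg26}.

\begin{proof}
Let $I:=\{j>i:\tW_j\cap V(D)\neq\emptyset\}$ and $g_j:=s_j-\ell(\tW_j\cap V(D))$ for $j\in I$.
Let $D^*$ arise from $D$ by adding the clusters $j\in I$ with $g_j\ge0$.
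We replace the clusters with index in $I\cup\{i\}$ by $D^*$, and turn their vertices outside $D^*$ into singleton clusters.
The sets $\tW_j\cap V(D)$ with $j\in I$ partition $N$, so
\[
\slack(D^*) \ = \ \slack(D)+\sum_{j\in I}\max\{g_j,0\}
\ \ge \ s_i+\tfrac15\,\ell(N)+\tfrac1{10}\sum_{j\in I}g_j
\ = \ s_i+\tfrac1{10}\sum_{j\in I}s_j+\tfrac1{10}\,\ell(N).
\]
In particular, we obtain an initialization. Using $\ell(N)\ge\mu$ and $s_i\ge s_j$ for $j\in I$, we get
\[
\slack(D^*)^{10} \ \ge \ s_i^{10}+s_i^9\sum_{j\in I}s_j+\bigl(\tfrac{\mu}{10}\bigr)^{10}
\ \ge \ s_i^{10}+\sum_{j\in I}s_j^{10}+\bigl(\tfrac{\mu}{10}\bigr)^{10}. \qedhere
\]
\end{proof}

\section{Cost of the Solution for General Instances}\label{sec:general}

We return to the setting of Theorem~\ref{thm:main}.
For its first statement, we may assume that $G$ is complete and $c$ obeys the triangle inequality.
Indeed, passing to shortest-path distances does not increase $\LP$, and replacing an edge by a path keeps all cuts covered.
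Fix $x$, $\Ls$, and $w$ as in Lemma~\ref{lem:laminar}.

Our plan resembles that of \citet{STV20}: if the flow through a set of $\Ls$ can be routed cheaply, we contract this set,
and otherwise the set contains a valuable backbone.
The new requirement is that the backbone must contain an anchor of every subset in $\Ls$ that it meets.

\subsection{Anchored Walks}

\begin{lemma}\label{lem:anchors}
We can find in polynomial time an anchor $v_L$ of every $L\in\Ls$ such that $v_{L'}=v_L$ whenever $v_L\in L'\subseteq L$.
\end{lemma}

\begin{proof}
Write $d(S):=x(\delta^-(S))=\frac12x(\delta(S))$.
If $L$ has no anchor, then $L$ is a union of subsets $S$ with $d(S)<1$. Choose such subsets with minimum total size.
They are pairwise disjoint: if $A$ and $B$ intersect, then $d(A\setminus B)+d(B\setminus A)\le d(A)+d(B)<2$,
so we could replace $A$ by $A\setminus B$ or $B$ by $B\setminus A$.
None of these sets is in $\Fs$, which contradicts $L\in\Fs$ and (D).
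So an anchor exists, and minimum cut computations find one.

An anchor of $L$ is an anchor of each subset of $L$ that contains it.
So we scan $\Ls$ from top to bottom and let a set inherit the anchor of its parent whenever it contains this vertex.
\end{proof}

Let $W\in\Ls$, and let $e\in\delta(W)$ be an edge of $G_x$.
If $e$ enters $W$, a \emph{$(W,e)$-walk} consists of $e$ followed by a walk in $G_x[W]$ that ends in $v_W$.
If $e$ leaves $W$, it consists of a walk in $G_x[W]$ that starts in $v_W$, followed by $e$.
Let $\dist(W,e)$ be the minimum $c_W$-cost of a $(W,e)$-walk.
We call a $(W,e)$-walk \emph{anchored} if, for all $L\in\Ls$ with $L\subseteq W$, each of its visits to $L$ contains $v_L$.

An anchored walk can be expensive, because a detour to one anchor may cause detours to others.
On average, however, such walks are cheap, and each of them meets sets of large weight.

\begin{lemma}\label{lem:walks}
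There are anchored $(W,e)$-walks $Q_{W,e}$, for all $W\in\Ls$ and all edges $e\in\delta(W)$ of $G_x$, with
\begin{equation}\label{eq:average}
\sum_{e\in\delta(W)}x_e\cdot c_W(Q_{W,e}) \ \le \ \val(W)
\end{equation}
and
\begin{equation}\label{eq:coverage}
\sum_{L\in\Ls:\ L\subseteq W,\ L\cap V(Q_{W,e})\neq\emptyset} w_L \ \ge \ \dist(W,e).
\end{equation}
For each of these walks, we can compute in polynomial time its $c_W$-cost and the list of its vertices in the order of first appearance.
\end{lemma}

\begin{proof}
We construct the walks from bottom to top.
The \emph{children} of $W$ are its maximal proper subsets in $\Ls$.
In $G_x$, contract each child, and contract $V\setminus W$ to a vertex $z$. Let $q$ be the resulting vertex that contains $v_W$.
Define the length $\lambda(e)$ of an edge $e$ of this graph as the sum of $c_L(Q_{L,e})$ over the children $L$ with $e\in\delta(L)$, plus $w_W$ if $e$ enters $W$.
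By induction, $\sum_e x_e\lambda(e)\le\val(W)$.

For $e\in\delta^-(W)$, take a shortest $z$-$q$-path that starts with $e$.
For $e\in\delta^+(W)$, take a shortest $q$-$z$-path that ends with $e$.
For each edge $e'$ of this path and each child $L$ with $e'\in\delta(L)$, insert the part of $Q_{L,e'}$ inside $L$.
The inserted parts meet at the anchors of the children, and if $q$ is a child, its anchor is $v_W$.
So we obtain an anchored $(W,e)$-walk $Q_{W,e}$. Its $c_W$-cost equals the length of the path.
Its cost and vertex list can be computed from those of the inserted walks.

Since $v_W$ is an anchor of $W$, the contracted graph has a $z$-$q$-flow $f\le x$ of value $1$. Then $x-f$ is a $q$-$z$-flow of value $1$.
Decompose both flows into paths and circuits, and discard the circuits.
As $x(\delta^-(W))=x(\delta^+(W))=1$, the paths containing an edge $e\in\delta(W)$ have total weight exactly $x_e$.
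Each of them has length at least $c_W(Q_{W,e})$. This proves \eqref{eq:average}.

For \eqref{eq:coverage}, we shorten $Q_{W,e}$. Scan the sets $L\in\Ls$ with $L\subseteq W$ by non-increasing size.
If the current walk meets $L$, delete the closed subwalk between the first and the last occurrence of $v_L$.
We claim that every visit to a set $L'$ that is not yet scanned still contains $v_{L'}$.
If $v_L\notin L'$, each visit to $L'$ is kept or deleted as a whole.
If $v_L\in L'$, then $L'\subseteq L$ and $v_{L'}=v_L$, and the only new visit contains this vertex.
This proves the claim. By the claim, at most one visit to $L$ remains after scanning $L$, and later deletions do not increase this number.
We end with a $(W,e)$-walk that enters each set at most once and meets only sets that $Q_{W,e}$ meets. This gives \eqref{eq:coverage}.
\end{proof}

\subsection{Solving the Inside of a Set}

For $W\in\Ls$, let $\Fs_W:=\{U\in\Fs:U\subseteq W\setminus\{v_W\}\}$, and let $\Fs_V:=\Fs$.
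In both cases, $\Fs_W$ is an admissible family on the vertex set $W$.
A \emph{solution for $W$} is an Eulerian multi-set of edges of $G[W]$ that covers $\Fs_W$.

\begin{lemma}\label{lem:level}
Let $W\in\Ls$, and let $B$ be a closed walk with vertex set $R\subseteq W$ such that $v_L\in R$ for all $L\in\Ls$ with $L\subseteq W$ and $L\cap R\ne\emptyset$.
Alternatively, let $W=V$, and let $B$ and $R$ be empty.
Let $\Ms$ be the family of maximal sets of $\Ls$ contained in $W\setminus R$.
Given a solution $H_L$ for each $L\in\Ms$, we can compute in polynomial time a solution for $W$ of cost at most
\[
c(B)+\tfrac{16}{3}\,\val(W)+\sum_{L\in\Ms}\bigl(9\,\val(L)+c(H_L)\bigr).
\]
\end{lemma}

\begin{proof}
We define a vertebrate instance with backbone vertices $R$.
In $G_x$, contract each $L\in\Ms$ to a vertex of weight $\val(L)$, which we identify with $v_L$.
If $W\neq V$, also contract $V\setminus W$ to a vertex $z$. All other vertices, including $z$, have weight zero.
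Let $\Ts$ consist of the images of the sets $L\in\Ls$ with $L\subseteq W$ and $L\cap R\neq\emptyset$. Their anchors are in $R$.
An edge $e$ with head $v$ gets the cost
\[
c'(e) \ := \ \omega(v)+\sum_{L\in\Ts:\ e\in\delta^-(L)}w_L \quad\text{if $v\ne z$,} \qquad\text{and}\qquad c'(e) \ := \ \val(W) \quad\text{if $v=z$.}
\]
If $z$ exists, then $W\in\Ts$, so the edges at $z$ are not local. Thus local edges have the required costs. Moreover, $c'(x)\le2\,\val(W)$.

Let $\Fs'$ consist of the sets $U$ that avoid $R$ and for which $U\setminus\{z\}$ is the image of a member of $\Fs_W$ that splits no set of $\Ms$.
This family is admissible. Every $U\in\Fs'$ has $x(\delta^-(U))\ge1$.
This is clear if $z\notin U$. If $z\in U$, it holds because the complement of $U$ is a subset of $W$ that contains the anchor $v_W$.
Theorem~\ref{thm:vertebrate} yields an Eulerian multi-set $H'$ that covers $\Fs'$ with
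\[
c'(H') \ \le \ \tfrac{16}{3}\,\val(W)+8\sum_{L\in\Ms}\val(L).
\]

Take an Eulerian walk in each component of $H'$ that has edges, and turn it into a closed walk in $G_x[W]$ as follows.
Replace each pair of consecutive edges through $z$ by a nice path in $W$.
Complete each passage through a set $L\in\Ms$ by a nice path in $L$.
For one passage through $L$, use instead two nice paths that meet in $v_L$.
By \eqref{eq:nice}, the total $c_W$-cost, and hence the total $c$-cost, is at most $c'(H')+\sum_{L\in\Ms}\val(L)$.
Now shortcut each walk to the vertices of its component of $H'$ other than $z$, and call the resulting multi-set $H''$.

The components of $H''$ are those of $H'$, with $z$ removed.
Let $\Fs''$ arise from $\Fs_W$ by contracting every $L\in\Ms$ onto $v_L$; note that $\Ms\subseteq\Fs_W$.
A component of $H''$ that avoids $R$ is not in $\Fs''$, because $H'$ covers $\Fs'$.
If $R\neq\emptyset$, adding $B$ merges the other components into one, which contains $v_W$ and hence is not in $\Fs''$.
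So $H''$ and $B$ together cover $\Fs''$ by Lemma~\ref{lem:components}(a).
Applying Lemma~\ref{lem:glue} once for each $L\in\Ms$ shows that adding all $H_L$ gives a solution for $W$.
\end{proof}

\paragraph{Reducible sets.}
For $W\in\Ls$, let
\[
p(W) \ := \ \sum_{e\in\delta(W)}x_e\cdot\dist(W,e).
\]
This is the price of routing the flow that passes through $W$ via its anchor.
We call $W$ \emph{reducible} if $p(W)\le\frac12\val(W)$. A singleton has $p(W)=w_W=\val(W)$ and is not reducible.

\begin{lemma}\label{lem:inside}
Let $W\in\Ls$, and suppose that no proper subset of $W$ in $\Ls$ is reducible.
Then we can compute in polynomial time a solution for $W$ of cost at most $71\,\val(W)-32\,p(W)$.
If $W$ is not reducible, this is at most $55\,\val(W)$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. Since $x(\delta(W))=2$, by \eqref{eq:average} there is an edge $e\in\delta(W)$ with
\[
c_W(Q_{W,e})-64\,\dist(W,e) \ \le \ \tfrac12\,\val(W)-32\,p(W).
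\]
Let $R:=V(Q_{W,e})\cap W$, and let the closed walk $B$ visit the vertices of $R$ in the order of their first appearance on $Q_{W,e}$.
Then $B$ is a shortcut of the closed walk formed by the part of $Q_{W,e}$ inside $W$ and a nice path.
So $c(B)\le c_W(Q_{W,e})+\val(W)$.
Because $Q_{W,e}$ is anchored, Lemma~\ref{lem:level} applies, and \eqref{eq:coverage} gives $\sum_{L\in\Ms}\val(L)\le\val(W)-\dist(W,e)$.
By induction, each $L\in\Ms$ has a solution of cost at most $55\,\val(L)$. We obtain a solution for $W$ of cost at most
\[
c_W(Q_{W,e})+\tfrac{19}{3}\,\val(W)+64\,\bigl(\val(W)-\dist(W,e)\bigr)
\ \le \ \bigl(\tfrac12+\tfrac{19}{3}+64\bigr)\val(W)-32\,p(W).
\]
The coefficient is less than $71$. There is at most one recursive call for each set in $\Ls$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
We use induction on $|V|$. If no set in $\Ls$ is reducible, we apply Lemma~\ref{lem:inside} to the maximal sets of $\Ls$ and then Lemma~\ref{lem:level} with $W=V$.
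The cost is at most $\bigl(\frac{16}{3}+64\bigr)\LP$.

Otherwise, let $W$ be a minimal reducible set. As $p(W)\le\frac12\val(W)$, Lemma~\ref{lem:inside} yields a solution $H_1$ for $W$ with
\[
c(H_1) \ \le \ 71\,\val(W)-32\,p(W) \ \le \ 110\,\bigl(\val(W)-p(W)\bigr).
\]
Keep $x$ on the edges with both ends outside $W$, and for each $e\in\delta(W)$ send $x_e$ units along a cheapest $(W,e)$-walk.
This is a circulation in $G_x$ that differs from $x$ only on edges inside $W$.
By \eqref{eq:laminarcost}, it costs $\LP-\val(W)+p(W)$.
Shortcutting each of these walks to a single edge gives a feasible LP solution for the instance in which $W$ is contracted onto $v_W$.
This instance has fewer vertices, so we can recursively cover $\Fs/W$ by an Eulerian multi-set $H_2$ with
$c(H_2)\le110\,\bigl(\LP-\val(W)+p(W)\bigr)$.
By Lemma~\ref{lem:glue}, $H_1$ and $H_2$ together cover $\Fs$, and they cost at most $110\cdot\LP$.
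There are fewer than $n$ contractions, so the running time is polynomial.

Finally, suppose that all edges of the original digraph have cost $1$ and that $\Fs$ contains all singletons.
We run the algorithm of Section~\ref{sec:regions} directly on this digraph,
with an optimum LP solution $x$, with $R$ and $\Ts$ empty, and with $\omega(v)=1$ for all $v$.
The only assumption that may fail is $x(\delta^-(v))\le1$. It was used only to count the local circuits through $v$ when summing \eqref{eq:charge}.
In the proof of Lemma~\ref{lem:cover} we now have $f=0$, so only one level carries flow, and we can round $\bar x$ instead of $2\bar x$.
The bound in Lemma~\ref{lem:cover}(c) becomes $\lceil x(\delta^-(v))\rceil$, which is at most $2x(\delta^-(v))$ since $\{v\}\in\Fs$.
As $n\le\sum_v x(\delta^-(v))=\LP$, the total cost is at most $\frac{16}{3}n+\frac83\LP\le8\cdot\LP$. \hfill$\Box$

\section{Final Remarks}

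\subsection{Are Both Conditions Needed?}

In undirected graphs, (U) alone suffices for a constant ratio: compute the 2-approximate cover of \citet{WGMV95} and double its edges.
In digraphs, each of (D) and (U) alone allows us to encode \textsc{Set Cover},
which has no constant-factor approximation algorithm unless $\mathrm{P}=\mathrm{NP}$ (see \citet{DS14}).
Both encodings satisfy our two algorithmic assumptions.

\paragraph{Without (D).}
For each set $S$ of the \textsc{Set Cover} instance, take a circuit of total cost $1$ with a vertex $(S,j)$ for each element $j\in S$ and one extra vertex.
Join different circuits by prohibitively expensive edges.
Let $\Fs$ contain, for each element $j$, the set of all vertices of the form $(S,j)$. These sets are pairwise disjoint, so (U) holds.
An Eulerian multi-set without expensive edges consists of whole circuits, and it covers $\Fs$ exactly if the corresponding sets cover all elements.

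\paragraph{Without (U).}
Families with (D) include those of \textsc{Group Steiner Tree} (cf.\ \citet{NV25}).
Concretely, take a bidirected star with edge costs $\frac12$ and one leaf for each set.
Let $U\in\Fs$ if $U$ contains the center and the leaves in $U$ do not cover all elements.

\subsection{Other Problems}

\paragraph{Constrained cycle covers.}
Theorem~\ref{thm:main} gives the ratio $110$ for covering an asymmetric metric by disjoint circuits with at least $k$ vertices each, where $k$ is part of the input.
The same holds if the number of vertices of each circuit must be a multiple of $k$, or if given supplies and demands must cancel on each circuit.
The first family is downward monotone, and the others are proper.

One can also give priorities to clients and depots, and require that each client shares a circuit with a depot of at least its own priority.
Here $U\in\Fs$ if $U$ contains a client without such a depot; this family is in general neither proper nor downward monotone.
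Condition (D) is clear. For (U), let $a$ and $b$ be such clients for $A$ and $B$. The one with higher priority shows $A\cup B\in\Fs$.
If $a$ or $b$ lies in $A\cap B$, then $A\cap B\in\Fs$, and otherwise $A\setminus B,B\setminus A\in\Fs$.

\paragraph{Penalties and higher connectivity.}
Suppose that a group may be left unconnected for a penalty.
Following \citet{BGSW93}, solve the natural LP, give up the groups whose penalty variable is at least $\frac1{111}$, and scale $x$ by $\frac{111}{110}$.
Theorem~\ref{thm:main} then yields the ratio $111$.

Suppose instead that we want an Eulerian multi-set with $r(u,v)$ edge-disjoint $u$-$v$-paths for all $u,v$, for given integers $r(u,v)\le r_{\max}$.
Apply Theorem~\ref{thm:main} to connect the pairs with $2^j\le r(u,v)<2^{j+1}$, separately for each $j$, and take $2^{j+1}$ copies of the result.
An optimum solution divided by $2^j$ is feasible for the corresponding LP, so this standard scaling gives the ratio $220\,(\lfloor\log_2 r_{\max}\rfloor+1)$.
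We do not know whether a constant ratio is possible here.

\end{document}
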